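\documentclass[aps,onecolumn,notitlepage,11pt,amsmath,amssymb]{revtex4-1}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}

\begin{document}
\title{A Short Proof of the Vivo-Pato-Oshanin Formula \\ for the Variance of von Neumann Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random pure state of a bipartite system with dimensions $m\leq n$, the von Neumann entropy of either subsystem has variance
\begin{equation*}
-\psi_{1}(mn+1)+\frac{m+n}{mn+1}\psi_{1}(n)-\frac{(m+1)(m+2n+1)}{4n^{2}(mn+1)},
\end{equation*}
with $\psi_{1}$ the trigamma function. This was conjectured by Vivo, Pato, and Oshanin and first proved by Wei. We obtain it, together with Page's formula for the mean, by expanding one classical determinant identity to second order. The proof needs no orthogonal polynomials, correlation kernels, or summation identities.
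\end{abstract}

\maketitle

\section{Background and the Formula}
Let $A$ and $B$ be quantum systems with Hilbert space dimensions $1\leq m\leq n$, and draw a pure state uniformly from the unit sphere of $\mathcal{H}_{A}\otimes\mathcal{H}_{B}$. The eigenvalues $\lambda_{1}>\dots>\lambda_{m}>0$ of the reduced density matrix of $A$ then form the fixed-trace ensemble, whose density is~\cite{Page1993}
\begin{equation}\label{eq:fte}
f(\bm{\lambda})\propto\delta\bigg(1-\sum_{i=1}^{m}\lambda_{i}\bigg)\prod_{1\leq i<j\leq m}(\lambda_{i}-\lambda_{j})^{2}\prod_{i=1}^{m}\lambda_{i}^{n-m}.
\end{equation}
The entanglement between $A$ and $B$ is quantified by the von Neumann entropy $S=-\sum_{i=1}^{m}\lambda_{i}\ln\lambda_{i}$. Its mean and variance involve the digamma function $\psi_{0}=(\ln\Gamma)'$ and the trigamma function $\psi_{1}=(\ln\Gamma)''$, which obey
\begin{equation}\label{eq:shift}
\psi_{0}(x+1)=\psi_{0}(x)+\frac{1}{x},\qquad\psi_{1}(x+1)=\psi_{1}(x)-\frac{1}{x^{2}}.
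\end{equation}
The formula for the mean,
\begin{equation}\label{eq:page}
\EE_{f}[S]=\psi_{0}(mn+1)-\psi_{0}(n)-\frac{m+1}{2n},
\end{equation}
was proposed by Page~\cite{Page1993} and established by Foong-Kanno~\cite{Foong1994}, S\'{a}nchez-Ruiz~\cite{Ruiz1995}, and Sen~\cite{Sen1996}. For the variance, Vivo, Pato, and Oshanin (VPO)~\cite{VPO16} conjectured that
\begin{equation}\label{eq:vpo}
\VV_{f}[S]=-\psi_{1}(mn+1)+\frac{m+n}{mn+1}\psi_{1}(n)-\frac{(m+1)(m+2n+1)}{4n^{2}(mn+1)}.
\end{equation}

Wei~\cite{Wei2017} proved~(\ref{eq:vpo}) by integrating against the Laguerre correlation kernel and reducing the resulting sums with twelve summation identities. Other derivations differentiate moments of $\sum_{i}\lambda_{i}^{q}$ with respect to $q$; see Wei~\cite{Wei2019}, Bianchi-Don\`{a}~\cite{BD2019}, and von Gersdorff~\cite{Gersdorff2026}. The simplest earlier proof known to us is that of Huang-Wei~\cite{HW2025}, which removes the sums. It relies on the kernel representation of cumulants, the Christoffel-Darboux formula, a derivative in the parameter $n-m$, and the means of two auxiliary statistics, one of which is found from a recurrence for spectral moments of real order.

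In this paper we prove~(\ref{eq:vpo}) for all $1\leq m\leq n$ without these tools, and without assuming~(\ref{eq:page}). The closest work in method is that of Huang-Wei-Wei-Forrester~\cite{HWWF2026}. Following an idea of Morozov-Shakirov~\cite{MS2009} for the Gaussian ensemble, they linearize the Toda differential equation of a deformed Hankel determinant. This gives a recurrence along the lines of constant $n-m$, from which they recover the mean~(\ref{eq:page}), and they propose integrable hierarchies as a route to higher cumulants. We also deform a Hankel determinant, but use the purely algebraic relation known as the discrete-time Toda equation (see, e.g.,~\cite[Sec.~2]{SNV2011}). That relation is classical. Its advantage here is that it shifts $m$ and $n$ separately, so that the variance problem is solved by a quadratic polynomial in $m$.

Section~\ref{sec:relation} passes to the Laguerre ensemble and derives the recurrences. They are solved in Sec.~\ref{sec:solve}. The two standard determinant identities that we use are stated, with proofs, in the Appendix.

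\section{Recurrences for the Induced Entropy in Laguerre Ensemble}\label{sec:relation}
\subsection{Removing the Trace Constraint}
This first step is due to Page~\cite{Page1993} for the mean and to Wei~\cite{Wei2017} for the variance. The Laguerre ensemble has the density~\cite{Forrester}
\begin{equation}\label{eq:lag}
g(\bm{\theta})=\frac{1}{c_{m,n}}\prod_{1\leq i<j\leq m}(\theta_{i}-\theta_{j})^{2}\prod_{i=1}^{m}\theta_{i}^{n-m}\e^{-\theta_{i}},\qquad c_{m,n}=\prod_{i=1}^{m}(n-i)!\,(i-1)!,
\end{equation}
on $\theta_{1}>\dots>\theta_{m}>0$. Define the induced entropy, its mean, and its variance by
\begin{equation*}
T=\sum_{i=1}^{m}\theta_{i}\ln\theta_{i},\qquad E_{m,n}=\EE_{g}[T],\qquad V_{m,n}=\VV_{g}[T].
\end{equation*}
For $m=0$ we set $T=0$ and $c_{0,n}=1$.

Put $N=mn$ and $\theta_{i}=r\lambda_{i}$, where $r=\sum_{i}\theta_{i}$. The Jacobian is $r^{m-1}$, so~(\ref{eq:lag}) becomes a constant multiple of $r^{N-1}\e^{-r}f(\bm{\lambda})$. Hence $\bm{\lambda}$ has the density~(\ref{eq:fte}), $r$ is an independent gamma variable of shape $N$, and $T=r(\ln r-S)$. Weighting a gamma density by $r^{k}$ raises its shape by $k$, and the logarithm of a gamma variable of shape $s$ has mean $\psi_{0}(s)$ and variance $\psi_{1}(s)$. Therefore
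\begin{align}
E_{m,n}&=N\big(\psi_{0}(N+1)-\EE_{f}[S]\big),\label{eq:meanrel}\\
V_{m,n}+E_{m,n}^{2}&=N(N+1)\Big(\psi_{1}(N+2)+\VV_{f}[S]+\big(\psi_{0}(N+2)-\EE_{f}[S]\big)^{2}\Big).\label{eq:second}
\end{align}
By~(\ref{eq:shift}) and~(\ref{eq:meanrel}) we have $\psi_{0}(N+2)-\EE_{f}[S]=E_{m,n}/N+1/(N+1)$. Expanding the square in~(\ref{eq:second}) gives
\begin{equation}\label{eq:varrel}
\VV_{f}[S]=-\psi_{1}(N+1)+\frac{V_{m,n}-E_{m,n}^{2}/N-2E_{m,n}}{N(N+1)}.
\end{equation}
When $m=1$ the entropy $S$ vanishes identically, so~(\ref{eq:meanrel}) and~(\ref{eq:varrel}) also supply the initial values
\begin{equation}\label{eq:init}
E_{1,n}=n\psi_{0}(n)+1,\qquad V_{1,n}=n(n+1)\psi_{1}(n)+n\psi_{0}^{2}(n)+(2n+2)\psi_{0}(n)+1.
\end{equation}

\subsection{Relating Neighboring Dimensions}
For $t\leq0$, let $K_{m,n}(t)=\ln\EE_{g}[\e^{tT}]$. Since $T$ is bounded below and has finite moments of all orders,
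\begin{equation}\label{eq:taylor}
K_{m,n}(t)=tE_{m,n}+\frac{t^{2}}{2}V_{m,n}+O(|t|^{3}),\qquad t\to0^{-}.
\end{equation}
Heine's formula~(\ref{eq:heine}) writes the average of $\e^{tT}$ as a Hankel determinant,
\begin{equation}\label{eq:tau}
\tau_{m,n}:=c_{m,n}\,\e^{K_{m,n}(t)}=\det\big(\mu_{n-m+i+j}\big)_{i,j=0}^{m-1},\qquad\mu_{k}=\int_{0}^{\infty}x^{k}\e^{-x+tx\ln x}\dd x,
\end{equation}
where the empty determinant is $\tau_{0,n}=1$.

Let $1\leq m<n$, and consider the matrix $(\mu_{n-m-1+i+j})_{i,j=0}^{m}$, whose determinant is $\tau_{m+1,n}$. Its upper left and lower right $m\times m$ minors are $\tau_{m,n-1}$ and $\tau_{m,n+1}$. The other two corner minors both equal $\tau_{m,n}$, and the central minor of order $m-1$ is $\tau_{m-1,n}$. The Desnanot-Jacobi identity~(\ref{eq:dj}) thus reads
\begin{equation}\label{eq:toda}
\tau_{m,n+1}\,\tau_{m,n-1}-\tau_{m+1,n}\,\tau_{m-1,n}=\tau_{m,n}^{2}.
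\end{equation}
The constants in~(\ref{eq:lag}) satisfy
\begin{equation}\label{eq:ratios}
\frac{c_{m,n+1}\,c_{m,n-1}}{c_{m,n}^{2}}=\frac{n}{n-m},\qquad\frac{c_{m+1,n}\,c_{m-1,n}}{c_{m,n}^{2}}=\frac{m}{n-m}.
\end{equation}
Denote the second differences of an array $u=(u_{m,n})$ by
\begin{equation*}
\Delta_{m}u=u_{m+1,n}-2u_{m,n}+u_{m-1,n},\qquad\Delta_{n}u=u_{m,n+1}-2u_{m,n}+u_{m,n-1}.
\end{equation*}
Dividing~(\ref{eq:toda}) by $\tau_{m,n}^{2}$ and using~(\ref{eq:ratios}), we obtain the key identity
\begin{equation}\label{eq:key}
n\,\e^{\Delta_{n}K}-m\,\e^{\Delta_{m}K}=n-m,\qquad1\leq m<n.
\end{equation}
By~(\ref{eq:taylor}), its terms of order $t$ and $t^{2}$ are
\begin{align}
n\Delta_{n}E-m\Delta_{m}E&=0,\label{eq:recE}\\
n\Delta_{n}V-m\Delta_{m}V&=m(\Delta_{m}E)^{2}-n(\Delta_{n}E)^{2}.\label{eq:recV}
\end{align}

\section{Solution of the Recurrences}\label{sec:solve}
Suppose that $n\Delta_{n}u-m\Delta_{m}u$ is prescribed for $1\leq m<n$. Then each $u_{m+1,n}$ with $n\geq m+1$ is determined by $u_{m-1,n}$, $u_{m,n}$, and $u_{m,n\pm1}$. By induction on $m$, the values at $m=0$ and $m=1$ determine $u_{m,n}$ for all $m\leq n$, including $m=n$. It is therefore enough to exhibit solutions of~(\ref{eq:recE}) and~(\ref{eq:recV}) that vanish at $m=0$ and agree with~(\ref{eq:init}) at $m=1$.

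In this section $\psi_{0}$ and $\psi_{1}$ stand for $\psi_{0}(n)$ and $\psi_{1}(n)$. For $n\geq2$, direct substitution of~(\ref{eq:shift}) gives
\begin{subequations}\label{eq:diff}
\begin{align}
\Delta_{n}(n\psi_{0})&=\frac{1}{n},\label{eq:d1}\\
\Delta_{n}(\psi_{0})&=\frac{1}{n}-\frac{1}{n-1},\label{eq:d2}\\
\Delta_{n}(n\psi_{1})&=-\frac{1}{n}-\frac{1}{n^{2}}+\frac{1}{n-1},\label{eq:d3}\\
\Delta_{n}(n^{2}\psi_{1})&=2\psi_{1}-\frac{2}{n}-\frac{1}{n^{2}},\label{eq:d4}\\
\Delta_{n}(n\psi_{0}^{2})&=\frac{2\psi_{0}}{n}+\frac{1}{n}+\frac{1}{n^{2}}+\frac{1}{n-1}.\label{eq:d5}
\end{align}
\end{subequations}

The mean is
\begin{equation}\label{eq:E}
E_{m,n}=mn\psi_{0}+\frac{1}{2}m(m+1).
\end{equation}
Indeed, this expression has the required values at $m=0,1$. It also has $\Delta_{m}E=1$ and, by~(\ref{eq:d1}), $\Delta_{n}E=m/n$, so it solves~(\ref{eq:recE}). Together with~(\ref{eq:meanrel}), this proves Page's formula~(\ref{eq:page}).

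The recurrence~(\ref{eq:recV}) for the variance now becomes
\begin{equation}\label{eq:recV2}
n\Delta_{n}V-m\Delta_{m}V=m-\frac{m^{2}}{n}.
\end{equation}
The right-hand side is quadratic in $m$, so we try $V_{m,n}=m\,a(n)+m^{2}b(n)$, which vanishes at $m=0$. Matching the value at $m=1$ and the coefficients of $m$ and $m^{2}$, we need
\begin{equation}\label{eq:cond}
a+b=V_{1,n},\qquad\Delta_{n}a=\frac{2b+1}{n},\qquad\Delta_{n}b=-\frac{1}{n^{2}}.
\end{equation}
All three conditions hold for
\begin{equation*}
a=n^{2}\psi_{1}+n\psi_{0}^{2}+(2n+1)\psi_{0}+\frac{1}{2},\qquad b=n\psi_{1}+\psi_{0}+\frac{1}{2}.
\end{equation*}
The first is~(\ref{eq:init}). For the second, add~(\ref{eq:d2}),~(\ref{eq:d4}),~(\ref{eq:d5}), and twice~(\ref{eq:d1}) to get $\Delta_{n}a=2\psi_{1}+(2\psi_{0}+2)/n$. The third is the sum of~(\ref{eq:d2}) and~(\ref{eq:d3}). Hence
\begin{equation}\label{eq:V}
V_{m,n}=mn(m+n)\psi_{1}+mn\psi_{0}^{2}+m(m+2n+1)\psi_{0}+\frac{1}{2}m(m+1).
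\end{equation}

Finally,~(\ref{eq:E}) gives
\begin{equation*}
\frac{E_{m,n}^{2}}{mn}+2E_{m,n}=mn\psi_{0}^{2}+m(m+2n+1)\psi_{0}+\frac{m(m+1)^{2}}{4n}+m(m+1).
\end{equation*}
When this is subtracted from~(\ref{eq:V}), the digamma terms cancel, and the numerator in~(\ref{eq:varrel}) equals
\begin{equation*}
mn(m+n)\psi_{1}-\frac{m(m+1)(m+2n+1)}{4n}.
\end{equation*}
Dividing by $mn(mn+1)$ turns~(\ref{eq:varrel}) into~(\ref{eq:vpo}). The VPO formula is thus proved for all $1\leq m\leq n$.

\appendix*
\section{Determinant Identities Used in Section~\ref{sec:relation}}
Heine's formula, a special case of Andr\'{e}ief's identity (see, e.g.,~\cite{Forrester}), concerns a weight $w\geq0$ on $(0,\infty)$ with finite moments $\nu_{k}=\int_{0}^{\infty}x^{k}w(x)\dd x$. It states that
\begin{equation}\label{eq:heine}
\int_{\theta_{1}>\dots>\theta_{m}>0}\,\prod_{1\leq i<j\leq m}(\theta_{i}-\theta_{j})^{2}\prod_{i=1}^{m}w(\theta_{i})\dd\theta_{i}=\det(\nu_{i+j})_{i,j=0}^{m-1}.
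\end{equation}
We used it with $w(x)=x^{n-m}\e^{-x+tx\ln x}$.

For a square matrix $H$ of order $l\geq2$, let $H^{(i,j)}$ be $H$ without row $i$ and column $j$, and let $H^{\circ}$ be $H$ without its first and last rows and columns. The Desnanot-Jacobi identity is
\begin{equation}\label{eq:dj}
\det H\,\det H^{\circ}=\det H^{(1,1)}\det H^{(l,l)}-\det H^{(1,l)}\det H^{(l,1)}.
\end{equation}

\subsubsection*{Remarks on the Proofs}
We recall the usual arguments for completeness. The integrand of~(\ref{eq:heine}) is symmetric, so the integral is $1/m!$ times the integral over $(0,\infty)^{m}$. Expanding both Vandermonde determinants over permutations $\sigma,\pi$ of $\{0,\dots,m-1\}$ and integrating gives
\begin{equation*}
\frac{1}{m!}\sum_{\sigma,\pi}\operatorname{sgn}(\sigma)\operatorname{sgn}(\pi)\prod_{i=0}^{m-1}\nu_{\sigma(i)+\pi(i)}=\det(\nu_{i+j})_{i,j=0}^{m-1}.
\end{equation*}

For~(\ref{eq:dj}), we may assume by continuity that $d=\det H^{\circ}\neq0$. Let $P$ be the $2\times2$ Schur complement of $H^{\circ}$ in $H$. Then $\det H=d\det P$. The four minors on the right of~(\ref{eq:dj}) are, in order, $dP_{22}$, $dP_{11}$, $(-1)^{l}dP_{21}$, and $(-1)^{l}dP_{12}$. Both sides therefore equal $d^{2}\det P$.

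\end{document}
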